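\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ak}{\mathbb{A}_k}

\begin{document}

\title[Langlands-Shahidi local factors over function fields]{A short proof of the main theorem of the \\ Langlands-Shahidi method over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Lomel\'i's theorem on the existence and uniqueness of Langlands-Shahidi local factors in characteristic $p$. It includes the holomorphy of tempered $L$-functions, which we deduce uniformly from Langlands' classification and the representation theory of $\mathfrak{sl}_2$.
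\end{abstract}

\maketitle

\section*{Introduction}

Let $\bf G$ be a quasi-split connected reductive group over a global field $k$ of characteristic $p$. Let ${\bf P} = {\bf MN}$ be a maximal parabolic subgroup and $r$ an irreducible constituent of the action of ${}^LM$ on ${}^L\mathfrak{n}$. For a globally generic cuspidal representation $\pi$ of ${\bf M}(\Ak)$, the Langlands-Shahidi method provides the local terms in a functional equation
\[ L^S(s,\pi,r) = \prod_{v \in S} \gamma(s,\pi_v,r_v,\psi_v) \, L^S(1-s,\tilde{\pi},r), \]
and derives local $L$-functions and $\varepsilon$-factors from them. The theory is due to Shahidi in characteristic zero \cite{Sh81,Sh90} and to Lomel\'i in characteristic $p$ \cite{Lo}. Its main result, Theorem~5.1 of \cite{Lo}, says that the local factors exist and are characterized by ten properties. Our purpose is to simplify its proof.

The known proof has two long parts. First, the $\gamma$-factors are extracted from the local coefficient by a recursion, and each property is carried through that recursion. This calls for block decompositions of Weyl group elements, an explicit formula for the change of representatives and measures, and the bookkeeping of $\lambda$-factors. Second, the holomorphy of tempered $L$-functions for $\Re(s) > 0$ is taken from del Castillo, Henniart and Lomel\'i \cite{dCHL}, who adapt the proof of Heiermann and Opdam \cite{HO}. That proof rests on Heiermann's description of the support of the discrete series \cite{He04}, on the Iwahori-spherical case \cite{MS}, and on an inspection of the Levi subgroups of corank two. We use none of these. One can also approach the factors through the parameters of Genestier and V.~Lafforgue \cite{GeLa} and their purity \cite{GHS}. That route depends on the cohomology of shtukas, which plays no role here.

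Section~\ref{s:coeff} lists the classical facts about the local coefficient that we assume. In Section~\ref{s:glob} we globalize a generic supercuspidal representation. The method is that of Poincar\'e series, as in \cite{HL,GaLo,Lo}, with the height estimates replaced by the finiteness of one set.

In Section~\ref{s:gamma} we prove uniqueness before existence, for an arbitrary representation of ${}^LM$. The local-global argument is Shahidi's, and axioms of a similar kind appear in \cite{HL,GeLa}. The representations that possess $\gamma$-factors are then closed under sums and differences, and the recursion is a single subtraction. Multiplicativity and the other identities follow because both sides satisfy the same axioms.

Section~\ref{s:temp} contains the two main simplifications. Heiermann and Opdam attach to a generic supercuspidal representation a root system with labels, and check case by case that the labels have the right ratios. We show in Proposition~\ref{p:roots} that the weights whose $\gamma$-factors vanish at $s=0$ form a root system outright. The integrality axiom comes from applying Harish-Chandra's corank one theorem to the auxiliary groups of the recursion. Let $\fh$ be the Lie algebra with these roots. Theorem~\ref{t:neutral} then shows, by a short induction, that a generic representation is tempered exactly when its exponent comes from an $\mathfrak{sl}_2$-triple in $\fh$. Holomorphy follows because a raising operator is injective on negative weights. The link between such triples and discrete series is found in \cite{He06}, and a count like that of Lemma~\ref{l:count} is made in \cite{BC} for unipotent representations, starting from their geometric classification. Here the count takes the place of a classification.

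The main theorem is stated and proved in Section~\ref{s:main}. Its wording differs slightly from that of \cite{Lo}. We list among the axioms a rank one normalization which \cite{Lo} fixes beforehand, and without which uniqueness is false for odd $p$. We also correct a sign for ${\rm SU}_3$. Remarks~\ref{r:wording} and~\ref{r:iwahori} give the details.

\section{The local coefficient}\label{s:coeff}

All fields have characteristic $p$. We write $F$ for a non-archimedean local field, $q$ for the cardinality of its residue field, and $k$ for a global field.

\subsection{Notation}\label{ss:not}
Let $\Gamma$ be a finite group acting on a based root datum. A \emph{form} over a field is a continuous homomorphism from its absolute Galois group to $\Gamma$; conjugate homomorphisms are regarded as isomorphic. A form twists the pinned split group into a pinned quasi-split group ${\bf G} \supset {\bf B} = {\bf TU}$, and a form over $k$ gives one over every $k_v$. We put ${}^LG = \widehat{G} \rtimes \Gamma$. When a single group over a single field is under discussion, $\Gamma$ is the Galois group of a splitting field. We write $G = {\bf G}(F)$, and so on.

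Roots and coroots are absolute, $\Delta$ is the set of simple roots, and $W$ is the Galois-fixed part of the Weyl group. Parabolic and Levi subgroups are standard. For ${\bf P} = {\bf MN}$ we put $w_P = w_l w_{l,M}$, the product of the longest elements for $\bf G$ and $\bf M$.

Suppose that $\Delta_M$ is $\Gamma$-stable. Let $\fa_M^* = X^*({\bf M})^\Gamma \otimes \mathbb{R}$, with dual $\fa_M$. An inner product invariant under $\Gamma$ and the Weyl group makes these spaces Euclidean, and $s_a$ denotes the reflection in a vector $a$. The coroots outside $\bf M$ restrict to non-zero elements of $\fa_M$. These form a set $\Sigma_M$, in which the positive coroots give $\Sigma_M^+$. An element of $\fa_M^*$ is \emph{$P$-dominant} if it is strictly positive on $\Sigma_M^+$. For $a \in \Sigma_M$, let $r_a$ be the representation of ${}^LM$ on the sum of the root spaces of $\widehat{G}$ whose roots restrict to $a$. The adjoint action on ${}^L\mathfrak{n}$ is
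\[ R_P = \bigoplus_{a \in \Sigma_M^+} r_a . \]
If $\bf P$ is maximal, its summands are the \emph{Langlands-Shahidi representations} $r_1, \dots, r_m$. For a $\Gamma$-stable ${\bf L} \subset {\bf M}$ we denote the projection $\fa_L \to \fa_M$ by $b \mapsto b_M$. The restriction of $r_a$ to ${}^LL$ is the sum of the $r_b$ with $b_M = a$.

Let $w \in W$ satisfy $w\Delta_M \subset \Delta$. Its Tits representative $\tilde{w}$ carries $\bf M$, with its pinning, to a standard Levi subgroup $w{\bf M}$ \cite[9.3.5]{Sp}. It carries a representation $\pi$ of $M$ to one denoted by $w\pi$. Likewise, the Tits representative in $\widehat{G}$ carries $r_a$ to $r_{wa}$.

We write $\pi_\lambda$ for the unramified twist of $\pi$ by $\lambda \in \fa_{M,\mathbb{C}}^*$, and $\omega_\pi$ for the central character. A character $\chi$ of $T$ has a parameter $\phi_\chi$ with values in ${}^LT$. Class field theory and Artin factors are normalized as in \cite{Ta}, with self-dual measures. In a Chevalley basis $r_a \circ \phi_\chi$ is monomial, and $\Gamma$ acts by signed permutations. Hence
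\begin{equation}\label{e:dual}
   r_a \circ \phi_{\chi^{-1}} \cong (r_a \circ \phi_\chi)^\vee, \qquad r_a \circ \phi_{\bar{\chi}} \cong \overline{r_a \circ \phi_\chi} .
\end{equation}

\subsection{Classical results}\label{ss:classical}
A non-trivial character $\psi$ of $F$ and the pinning define a character $\theta$ of $U$. We also write $\theta$ for its restriction to $U \cap L$, for any Levi subgroup $\bf L$. The non-degenerate characters are the conjugates of $\theta$ under the adjoint torus $T_{\rm ad}$. Unipotent groups carry the measures given by a Chevalley basis and the self-dual measure of $F$; globally, these multiply to Tamagawa measures. Parabolic induction is normalized.

Let $\bf Q$ be the parabolic subgroup with Levi $\bf L$. Let $\pi$ be a representation of $L$ of finite length with a $\theta$-Whittaker functional $\ell$, and put $N_w = U \cap wU^-w^{-1}$. The Jacquet integral is
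\[ \Lambda_\pi(f) = \int_{N_{w_Q}} \ell\big(f(\tilde{w}_Q^{-1}n)\big) \, \overline{\theta}(n) \, dn, \qquad f \in \Ind_L^G \pi . \]
\begin{itemize}
\item[(W)] The functor of $\theta$-coinvariants is exact, and its value on an irreducible representation has dimension at most one. The map $\ell \mapsto \Lambda_\pi$ is a functorial isomorphism onto the Whittaker functionals of $\Ind_L^G \pi$, polynomial in unramified twists \cite{Shk,Ro,CS}.
\end{itemize}
Thus, for irreducible $\pi$, the representation $\Ind_L^G \pi$ has a $\theta$-generic irreducible subquotient if and only if $\pi$ is $\theta$-generic, and then it has exactly one.

Now let ${\bf P} = {\bf MN}$ with ${\bf L} \subset {\bf M}$, let $w = w_P$, and let $\pi$ be irreducible and $\theta$-generic. The intertwining operator and the local coefficient are defined, as rational functions of the unramified twists of $\pi$, by
\[ {\rm A}(\pi,w)f(g) = \int_{N_w} f(\tilde{w}^{-1}ng) \, dn, \qquad \Lambda_\pi = C_\psi(\pi,w) \, \Lambda_{w\pi} \circ {\rm A}(\pi,w). \]
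Let $\xi$ be a $P$-dominant rational character of $\bf M$. Then ${\rm A}(\pi_{s\xi},w)$ converges for $\Re(s) \gg 0$. It is a product of corank one operators, each of which is bijective for generic $s$ \cite[\S\,IV]{Wa}. Hence $C_\psi(\pi_{s\xi},w) \in \mathbb{C}(q^{-s})^\times$. We use two further facts.
\begin{itemize}
\item[(C1)] If $\pi$ is the $\theta$-generic subquotient of $\Ind_{L_0}^L \pi_0$, then $C_\psi(\pi,w) = C_\psi(\pi_0,w)$.
\item[(C2)] For characters $\chi$ of $T$ we have $C_\psi(\chi,w) = c(P,\psi) \, \gamma(0,R_P \circ \phi_\chi,\psi)$, with a constant $c(P,\psi) \neq 0$ independent of $\chi$.
\end{itemize}
The first is induction in stages \cite[\S\,3.2]{Sh81}; it holds for subquotients because $\rm A$ and $\Lambda$ are functorial. The second is the formula of Keys and Shahidi \cite{KS}. The computations for ${\rm SL}_2$ and ${\rm SU}_3$ behind it are made in characteristic $p$ in \cite[Proposition~3.2]{Lo16}; see \cite[\S\S\,2.6--2.7]{AGIKMS} for the choice of representatives. We never need the value of $c(P,\psi)$.

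\subsection{Changing the generic character}
The next lemma and its proof are those of \cite[Proposition~2.3]{Lo}.

\begin{lemma}\label{l:conj}
Let $\sigma$ be an irreducible representation of $L$ and $y \in T_{\rm ad}$. If $\sigma$ and $\sigma \circ \Ad(y)$ are both $\theta$-generic, they are isomorphic.
\end{lemma}
\begin{proof}
The quasi-split group ${\bf L} \rtimes {\bf T}_{\rm ad}$ has the same derived group as $\bf L$. So it has an irreducible representation whose restriction to $L$ is semisimple and contains $\sigma$, by \cite{Hen} and \cite[Corollary~3.5]{HV}. This restriction also contains $\sigma \circ \Ad(y)$, and by (W) it has only one $\theta$-generic summand.
\end{proof}

We say that an irreducible representation $\pi$ has \emph{generic support} if its supercuspidal support $\sigma$ is generic. Generic representations have generic support by (W). The property passes to $\bar{\pi}$ and $\tilde{\pi}$, since $\tilde{\sigma}$ is a twist of $\bar{\sigma}$. Choose $y$ such that $\sigma \circ \Ad(y)$ is $\theta$-generic, and let $\pi^\natural$ be the $\theta$-generic irreducible representation with support $\sigma \circ \Ad(y)$. By Lemma~\ref{l:conj}, it depends only on $\pi$ and $\psi$. We extend the local coefficient by $C_\psi(\pi,w) = C_\psi(\pi^\natural,w)$.

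\begin{lemma}\label{l:psi}
Let $t \in F^\times$ and $\psi^t(x) = \psi(tx)$. The ratio $C_{\psi^t}(\pi,w)/C_\psi(\pi,w)$ depends on the representation $\pi$ of $L$ only through $\omega_\pi$.
\end{lemma}
\begin{proof}
Let $\rho^\vee$ be half the sum of the positive coroots and $y = \rho^\vee(t) \in T_{\rm ad}$. The character attached to $\psi^t$ is $\theta \circ \Ad(y)$. By transport of structure, $C_{\psi^t}(\pi,w)$ is computed by the three integrals that define $C_\psi(\pi,w)$, with the measures rescaled and each representative $\tilde{u}$ replaced by
\[ y\tilde{u}y^{-1} = \tilde{u} \cdot (u^{-1}\rho^\vee - \rho^\vee)(t). \]
In each integral $u$ sends the simple roots of the inducing Levi subgroup into $\Delta$, so the last factor is central in that subgroup. Each integral is therefore multiplied by a constant and by the value of $\omega_\pi$ at a fixed element.
\end{proof}

\section{Globalization}\label{s:glob}

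Every form over $F$ is the localization, at a place $v_0$, of a form over a global field $k$ with the same image in $\Gamma$. Indeed, let $E/F$ be the Galois extension that it cuts out, and view $F$ as a completion of a global field $k_0$. By Krasner's lemma, $E$ is a completion of a finite Galois extension $K/k_0$. We take for $k$ the fixed field of the decomposition group, so that ${\rm Gal}(K/k) = {\rm Gal}(E/F)$. Every standard Levi subgroup $\bf L$ over $F$ is then defined over $k$, and so are its $F$-rational characters. We keep this situation in the next lemma.

\begin{lemma}\label{l:glob}
Let $\sigma$ be a generic supercuspidal representation of $L$. There is a globally generic cuspidal representation $\Pi$ of ${\bf L}(\Ak)$ with $\Pi_{v_0} \cong \sigma$, such that for every $v \neq v_0$ some pro-$p$ Iwahori subgroup fixes a non-zero vector of $\Pi_v$.
\end{lemma}

Such a $\Pi_v$ embeds in a principal series \cite[\S\,6]{MP}.

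\begin{proof}
We may assume that ${\bf L} = {\bf G}$ and, after a twist, that $\sigma$ is unitary. Let $\bf Z$ be the maximal split central torus. Take a Whittaker functional $\ell$ for a non-degenerate character $\theta_0$, and a vector $x$ with $\ell(x) \neq 0$. By Schur orthogonality,
\[ \int_{G/Z} \langle \sigma(g)x,x \rangle \, \ell(\sigma(g^{-1})x) \, dg \]
is a non-zero multiple of $\ell(x)$. Integrating first over the cosets $gU$, we find a matrix coefficient $f_0$ with $\int_U f_0 \overline{\theta}_0 \neq 0$. Since $f_0$ has compact support on $U$, this persists for characters near $\theta_0$. As ${\bf T}_{\rm ad}(k)$ is dense in $T_{\rm ad}$, we may assume that $\theta_0$ is the component at $v_0$ of a non-degenerate character $\Theta$ of ${\bf U}(k) \backslash {\bf U}(\Ak)$.

For $v \neq v_0$, choose a compact open subgroup $\mathcal{K}_v$ such that $\Theta_v$ is trivial on $\mathcal{K}_v \cap {\bf U}(k_v)$. We take ${\bf G}(\mathcal{O}_v)$ for almost all $v$, and a suitable ${\bf T}(k_v)$-conjugate of an Iwahori subgroup for the others. Let $f$ be the product of $f_0$ and the characteristic functions of the $\mathcal{K}_v$. For a compact $\Omega \subset {\bf G}(\Ak)$, the set
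\[ X = \{ \delta \in {\bf G}(k) \mid f \text{ does not vanish identically on } \delta\Omega \} \]
is finite. Indeed, its elements are bounded away from $v_0$ and bounded modulo $Z$ at $v_0$, and the product formula for rational characters bounds the direction of $Z$.

Take $\Omega = \prod \Omega_v \subset {\bf U}(\Ak)$ with ${\bf U}(k)\Omega = {\bf U}(\Ak)$ and $\Omega_v = {\bf U}(\mathcal{O}_v)$ for almost all $v$. At almost every place $v_1$, none of the finitely many elements of $X - {\bf U}(k)$ reduces into $\bf U$. Choose such a place, with $\mathcal{K}_{v_1} = {\bf G}(\mathcal{O}_{v_1})$ hyperspecial and $\Omega_{v_1} = {\bf U}(\mathcal{O}_{v_1})$. Shrink $\mathcal{K}_{v_1}$ to the pro-$p$ Iwahori subgroup of elements that reduce into $\bf U$. Now $X \subset {\bf U}(k)$, so the series $\varphi(g) = \sum_{\delta \in {\bf G}(k)} f(\delta g)$ satisfies
\[ \int_{{\bf U}(k) \backslash {\bf U}(\Ak)} \varphi \, \overline{\Theta} = \int_{{\bf U}(\Ak)} f \, \overline{\Theta} \neq 0 . \]
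The function $\varphi$ generates $\sigma$ under $G$, hence it is cuspidal. It transforms under $Z$ by a unitary character, and $Z \, {\bf Z}(k)$ is cocompact in ${\bf Z}(\Ak)$. So $\varphi$ lies in a finite direct sum of irreducible cuspidal representations. One of its components has a non-zero $\Theta$-coefficient, and that component generates the required $\Pi$.
\end{proof}

\section{Partial $L$-functions and $\gamma$-factors}\label{s:gamma}

\subsection{Systems of $\gamma$-factors}
Let $\bf M$ be $\Gamma$-stable, and let $r = \bigoplus_{n \geq 1} r^{(n)}$ be a graded finite-dimensional algebraic representation of ${}^LM$. A representation given without a grading is placed in degree $1$.

\begin{definition}
A \emph{system} for $({\bf M},r)$ assigns an element $\gamma(s,\pi,r,\psi)$ of $\mathbb{C}(q^{-s})^\times$ to every form over a local field $F$, Levi subgroup ${\bf L} \subset {\bf M}$ over $F$, irreducible representation $\pi$ of $L$ with generic support, and non-trivial $\psi$. We require the following.
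\begin{itemize}
\item[(a)] It is invariant under isomorphisms of these data.
\item[(b)] If $\pi$ is a subquotient of $\Ind_{L_0}^L \pi_0$, then $\gamma(s,\pi,r,\psi) = \gamma(s,\pi_0,r,\psi)$.
\item[(c)] For ${\bf L} = {\bf T}$ we have $\gamma(s,\chi,r,\psi) = \prod_n \gamma(ns,r^{(n)} \circ \phi_\chi,\psi)$.
\item[(d)] The ratio $\gamma(s,\pi,r,\psi^t)/\gamma(s,\pi,r,\psi)$ depends on $\pi$ only through $\omega_\pi$.
\item[(e)] Take a form over $k$, a Levi subgroup ${\bf L} \subset {\bf M}$ over $k$, a globally generic cuspidal representation $\Pi$ of ${\bf L}(\Ak)$, and a non-trivial character $\psi$ of $k \backslash \Ak$. For all large $S$, the two products of partial $L$-functions below continue meromorphically, and
\[ \prod_n L^S(ns,\Pi,r^{(n)}) = \prod_{v \in S} \gamma(s,\Pi_v,r,\psi_v) \prod_n L^S(1-ns,\widetilde{\Pi},r^{(n)}). \]
\end{itemize}
\end{definition}

Every character of the center of $L$ extends to $T$. So the ratio in (d) can be computed on a principal series, where (b) and (c) determine it.

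\begin{proposition}\label{p:unique}
There is at most one system for $({\bf M},r)$.
\end{proposition}
\begin{proof}
By (b) it suffices to compare two systems on a generic supercuspidal $\sigma$. Globalize it by Lemma~\ref{l:glob}. The systems agree at every $v \neq v_0$ by (b) and (c). They therefore agree on $(\sigma,\psi_{v_0})$ by (e), and for every character of $F$ by (d).
\end{proof}

Some consequences of the definition are immediate. If two of $r$, $r'$ and $r \oplus r'$ have systems, so does the third, and $\gamma$ is multiplicative in $r$. Moving $r$ from degree $1$ to degree $n$ replaces $s$ by $ns$. A system remains one when it is pulled back along a homomorphism $\Gamma' \to \Gamma$, or restricted to a $\Gamma$-stable Levi subgroup.

\subsection{The adjoint representation}

\begin{proposition}\label{p:adjoint}
Let ${\bf P} = {\bf MN}$ be $\Gamma$-stable and let $\xi \in X^*({\bf M})^\Gamma$ be $P$-dominant. Grade $R_P$ by placing $r_a$ in degree $\langle \xi,a \rangle$. Then
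\[ \gamma(s,\pi,R_P,\psi) = c(P,\psi)^{-1} \, C_\psi(\pi_{s\xi},w_P) \]
is a system for $({\bf M},R_P)$.
\end{proposition}
\begin{proof}
Condition (a) is clear, and (b), (c), (d) follow from (C1), (C2) and Lemma~\ref{l:psi}. For (e) we repeat Shahidi's computation \cite{Sh81}. Conjugation by ${\bf T}_{\rm ad}(k)$ changes none of the terms, so we may assume that $\Pi$ is $\theta$-generic. Put $w = w_P$, and let $\bf Q$, ${\bf Q}'$ be the parabolic subgroups with Levi subgroups $\bf L$, $w{\bf L}$.

Let $\lambda \in X^*({\bf L})_k \otimes \mathbb{C}$, and let $f = \otimes f_v$ be a section of the representation induced from $\Pi_\lambda$, spherical outside $S$. The Eisenstein series $E(f)$ and the global intertwining operator are meromorphic in $\lambda$, and $E(f) = E({\rm A}(\Pi_\lambda,w)f)$; see \cite{Mo} and \cite[IV.1]{MW}. By the Bruhat decomposition, the $\theta$-coefficient of $E(f)$ unfolds to the product of the local Jacquet integrals. For $v \notin S$ and normalized spherical vectors $f_v$, $f_v'$, we have by \cite{CS} and \cite{Ca}
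\[ \Lambda(f_v) = L(1,\Pi_{\lambda,v},R_Q)^{-1}, \qquad {\rm A}(\Pi_{\lambda,v},w)f_v = \frac{L(0,\Pi_{\lambda,v},R_P)}{L(1,\Pi_{\lambda,v},R_P)} \, f_v' . \]
As representations of ${}^LL$,
\[ R_Q = R_{Q \cap M} \oplus R_P, \qquad R_{Q'} \circ w = R_{Q \cap M} \oplus R_P^\vee . \]
The formula for the $\theta$-coefficient, applied to $\bf Q$, ${\bf Q}'$ and ${\bf Q} \cap {\bf M}$, shows that $L^S(1,\Pi_\lambda,R_P)$ and $L^S(1,\Pi_\lambda,R_P^\vee)$ are meromorphic. The formula for $\rm A$ then shows the same for $L^S(0,\Pi_\lambda,R_P)$. Taking $\theta$-coefficients in the functional equation of $E$ and cancelling common factors, we get
\[ L^S(0,\Pi_\lambda,R_P) = \prod_{v \in S} C_{\psi_v}(\Pi_{\lambda,v},w) \, L^S(1,\Pi_\lambda,R_P^\vee). \]
Each Euler product converges near a part of the line $\lambda = s\xi$, so we may restrict to that line. By \eqref{e:dual}, the result is (e) up to the constant $\prod_{v \in S} c(P,\psi_v)$, which depends on neither $\bf L$ nor $\Pi$. For ${\bf L} = {\bf T}$ and $\Pi = 1$, condition (e) is the functional equation of Artin $L$-functions. Hence the constant is $1$.
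\end{proof}

\subsection{Individual factors}
The following is a version of Shahidi's induction lemma \cite[\S\,4]{Sh90}. The extra torus absorbs the twist that occurs for odd unitary groups.

\begin{lemma}\label{l:aux}
Let $a \in \Sigma_M$. There are a group ${\bf G}'$, given by a based root datum with $\Gamma$-action, a maximal $\Gamma$-stable parabolic subgroup ${\bf P}'$ whose Levi is ${\bf M} \times {\bf D}$ for a torus $\bf D$, a $P'$-dominant character $\xi$, and a cocycle $\zeta : \Gamma \to \widehat{D}$, with the following properties.
\begin{itemize}
\item[(i)] The pull-back of $R_{P'}$ by $m \rtimes g \mapsto (m,\zeta_g) \rtimes g$ is $\bigoplus_{n \geq 1} r_{na}$, and $\xi$ gives $r_{na}$ the degree $n$.
\item[(ii)] If $w_{P'}$ preserves $\Delta_M$, then
\begin{equation}\label{e:integral}
   s_a(b) - b \in \mathbb{Z}a \quad \text{for all } b \in \Sigma_M .
\end{equation}
\end{itemize}
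\end{lemma}
\begin{proof}
The roots of $\widehat{G}$ that restrict into $\mathbb{Z}a$ form a closed subsystem. They define a $\Gamma$-stable connected reductive subgroup $\widehat{H} \supset \widehat{M}$. Call such a root positive if it is a positive root of $\widehat{M}$ or restricts to a positive multiple of $a$. Let $\Delta'$ be the set of simple roots outside $\widehat{M}$. Distinct $\Gamma$-orbits in $\Delta'$ have linearly independent images in $\fa_M$, so $\Delta'$ is a single orbit. Every root of $\widehat{H}$ restricts to an integral multiple of its image, which is therefore $a$.

Extend the pinning of $\widehat{M}$ to $\widehat{H}$. The torus $\widehat{D} = (\mathbb{C}^\times)^{\Delta'}$ acts on $\widehat{H}$, fixing $\widehat{M}$ and scaling the root vectors of $\Delta'$. The action of $g \in \Gamma$ on $\widehat{H}$ factors uniquely as $\zeta_g \circ g_*$, where $\zeta_g \in \widehat{D}$ and $g_*$ preserves the pinning. Then $g \mapsto g_*$ is an action, and $\zeta$ is a cocycle for the permutation action on $\widehat{D}$. We take $\widehat{G}' = \widehat{H} \rtimes \widehat{D}$ with these two actions, and let $\xi$ be the diagonal cocharacter of $\widehat{D}$. This gives (i).

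In (ii), the element $w = w_{P'}$ is $\Gamma$-fixed and lies in the Weyl group of $\widehat{H}$. It acts on $\fa_M$ by an isometry, and $wa = -a$ since it makes $\Delta'$ negative. For $x \in X^*(\widehat{T})$, the difference $wx - x$ is in the root lattice of $\widehat{H}$, so it restricts into $\mathbb{Z}a$. Hence $w$ acts as $s_a$, and \eqref{e:integral} holds.
\end{proof}

\begin{theorem}\label{t:systems}
For every $a \in \Sigma_M$ there is a system for $({\bf M},r_a)$.
\end{theorem}
\begin{proof}
For every form, $\zeta$ is the parameter of a character $\eta$ of $\bf D$ of finite order, automorphic in the global case. Evaluate the system of Proposition~\ref{p:adjoint} for ${\bf P}'$ on the representations $\pi \boxtimes \eta$. By Lemma~\ref{l:aux}(i), this gives a system for the graded representation $\bigoplus_n r_{na}$. By descending induction on the length of $a$, the summands with $n \geq 2$ have systems. Hence so does $r_a$.
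\end{proof}

The proof shows that $\gamma(s,\pi,r_a,\psi)$ depends only on $\pi^\natural$, and that
\begin{equation}\label{e:aux}
   C_\psi\big((\pi \boxtimes \eta)_{s\xi},w_{P'}\big) = c(P',\psi) \prod_{n \geq 1} \gamma(ns,\pi,r_{na},\psi).
\end{equation}

\begin{corollary}\label{c:formal}
Let ${\bf P} = {\bf MN}$ be any parabolic subgroup over $F$, let $\pi$ be an irreducible representation of $M$ with generic support, and let $a \in \Sigma_M$.
\begin{itemize}
\item[(i)] If $\pi$ is a subquotient of $\Ind_L^M \pi_0$ with $\pi_0$ irreducible, then
\[ \gamma(s,\pi,r_a,\psi) = \prod_{b_M = a} \gamma(s,\pi_0,r_b,\psi). \]
\item[(ii)] If $w \in W$ and $w\Delta_M \subset \Delta$, then $\gamma(s,w\pi,r_{wa},\psi) = \gamma(s,\pi,r_a,\psi)$.
\item[(iii)] For $\lambda \in \fa_{M,\mathbb{C}}^*$ we have $\gamma(s - \langle \lambda,a \rangle,\pi_\lambda,r_a,\psi) = \gamma(s,\pi,r_a,\psi)$.
\item[(iv)] $\gamma(s,\pi,r_a,\psi) = \gamma(1-s,\tilde{\pi},r_a,\overline{\psi})^{-1} = \overline{\gamma(\bar{s},\bar{\pi},r_a,\overline{\psi})}$.
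\item[(v)] For every $P$-dominant rational character $\xi$,
\[ c(P,\psi)^{-1} C_\psi(\pi_{s\xi},w_P) = \prod_{a \in \Sigma_M^+} \gamma(\langle \xi,a \rangle s,\pi,r_a,\psi). \]
\end{itemize}
\end{corollary}
\begin{proof}
In (i), use (b) to replace $\pi$ by $\pi_0$; both sides are then systems for $({\bf L},r_a)$. In (ii)--(iv) every term is a system for $({\bf M},r_a)$. For (ii) this is transport of structure by Tits representatives. For (iii) it holds because twisting $\chi$ by $\lambda$ twists $r_a \circ \phi_\chi$ by $|\cdot|^{\langle \lambda,a \rangle}$. For (iv) it follows from \eqref{e:dual}, the same identities for Artin factors, and (e) applied to $\widetilde{\Pi}$ and $\overline{\Pi}$. In (v) both sides are systems for $({\bf M},R_P)$. In each case Proposition~\ref{p:unique} applies.
\end{proof}

\section{Tempered representations}\label{s:temp}

We now work over a fixed $F$, and omit $\psi$ from the notation. Two results of harmonic analysis are needed, both valid in every characteristic. The first is due to Harish-Chandra, see \cite[\S\,5.4]{Si} and \cite[\S\,IV.1]{Wa}. The second is Langlands' classification, see \cite[\S\,VII.4]{Re} and \cite[\S\,IV.2]{Wa}.
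\begin{itemize}
\item[(H)] Let ${\bf P} = {\bf MN}$ be maximal, $\sigma$ a unitary supercuspidal representation of $M$, and $\xi$ $P$-dominant. The only possible real pole of ${\rm A}(\sigma_{s\xi},w_P)$ is a simple pole at $s = 0$. It occurs only if $w_P\Delta_M = \Delta_M$ and $w_P\sigma \cong \sigma$.
\item[(L)] Let ${\bf P} = {\bf MN}$ be arbitrary, $\tau$ an irreducible tempered representation of $M$, and $\nu \in \fa_M^*$ $P$-dominant. Then ${\rm A}(\tau_\lambda,w_P)$ is holomorphic at $\lambda = \nu$, with irreducible image $J(\tau_\nu)$. Every irreducible representation of $G$ is $J(\tau_\nu)$ for a unique triple $({\bf P},\tau,\nu)$.
\end{itemize}
Since Jacquet integrals are entire and nowhere zero as functionals, the order of a zero of the local coefficient is at most the order of the pole of $\rm A$.

\subsection{The root system of a supercuspidal representation}
Let $\sigma$ be a unitary $\theta$-generic supercuspidal representation of a Levi subgroup $L$, and put
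\[ \Phi = \{ a \in \Sigma_L \mid \gamma(s,\sigma,r_a) \text{ vanishes at } s = 0 \}. \]

\begin{proposition}\label{p:roots}
\leavevmode
\begin{itemize}
\item[(i)] For $a \in \Phi$, the real zeros and poles of $\gamma(s,\sigma,r_a)$ are a simple zero at $0$ and a simple pole at $1$. For $a \in \Sigma_L - \Phi$ there are none.
\item[(ii)] The set $\Phi$ is a reduced root system in its span.
\end{itemize}
\end{proposition}

\begin{proof}
Let $o_a(x)$ be the order of $\gamma(s,\sigma,r_a)$ at $x \in \mathbb{R}$, with $o_a = 0$ if $a \notin \Sigma_L$. Since $\tilde{\sigma} \cong \bar{\sigma}$, Corollary~\ref{c:formal}(iv) gives
\begin{equation}\label{e:sym}
   o_a(1-x) = -o_a(x).
\end{equation}
Put $O_a(x) = \sum_{n \geq 1} o_{na}(nx)$, and apply (H) to ${\bf G}'$ and $\sigma \boxtimes \eta$ in \eqref{e:aux}. We find that $O_a(x) \leq 0$ for $x \neq 0$ and that $O_a(0) \leq 1$. Moreover, $O_a(0) = 1$ implies \eqref{e:integral}, by Lemma~\ref{l:aux}(ii).

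We prove the following by descending induction on the length of $a$: statement (i) holds for $a$, and if $a \in \Phi$, then $2a \notin \Phi$ and $a$ satisfies \eqref{e:integral}. Suppose that $na \in \Phi$ with $n \geq 2$. Then \eqref{e:integral} for $na$, applied to $b = a$, gives $2a \in \mathbb{Z}na$, so $n = 2$. Hence
\[ O_a(x) = o_a(x) + o_{2a}(2x), \]
and the last term vanishes unless $x$ is $0$ or $1/2$. As $o_a(1/2) = 0$ by \eqref{e:sym}, we get $o_a(x) \leq 0$ for all $x \neq 0$. By \eqref{e:sym} again, $o_a(x) \geq 0$ for all $x \neq 1$. So $o_a$ is supported on $\{0,1\}$. Finally, $o_a(0)$ and $o_{2a}(0)$ are non-negative with sum $O_a(0) \leq 1$. This completes the induction.

Property \eqref{e:integral} is the integrality axiom for $\Phi$. If $a$ and $ta$ lie in $\Phi$ for a real $t > 1$, it forces $t = 2$, which we have excluded. It remains to show that $s_a\Phi = \Phi$ for $a \in \Phi$. By Corollary~\ref{c:formal}(ii) we may conjugate, and assume that $a$ is positive and that the coroots restricting into $\mathbb{R}a$ are those of a standard Levi subgroup ${\bf G}_1$. Then $\bf L$ is the Levi of a maximal parabolic subgroup $\bf Q$ of ${\bf G}_1$. By (i) and Corollary~\ref{c:formal}(v), the local coefficient for $\bf Q$ vanishes at $\sigma$. So (H) shows that $w_Q$ preserves $\Delta_L$ and $\sigma$. It acts on $\fa_L$ as $s_a$, and it preserves $\Phi$ by Corollary~\ref{c:formal}(ii).
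\end{proof}

Part (i), and the bound $n \leq 2$ found on the way, are due to Shahidi \cite[\S\,7]{Sh90}.

\subsection{A criterion for temperedness}
Let $\fh$ be the complex reductive Lie algebra with Cartan subalgebra $\fa_{L,\mathbb{C}}^*$ and roots $\Phi$. The inner product extends to an invariant bilinear form on $\fh$. For a parabolic subgroup ${\bf P} = {\bf MN}$ with ${\bf M} \supset {\bf L}$, we sort the root spaces according to the value of $b_M$:
\[ \fh = \fh_M \oplus \bigoplus_{a \in \Sigma_M} V_a . \]
Here $\fh_M$ is the Lie algebra obtained with $\bf M$ in place of $\bf G$, and each $V_a$ is an $\fh_M$-module.

Fix $\lambda \in \fa_L^*$, and write $V(x)$ for the $x$-eigenspace of $\operatorname{ad} \lambda$ in a space $V$. Let $\pi$ be an irreducible subquotient of $\Ind_L^M \sigma_\lambda$. Corollary~\ref{c:formal}(i), (iii) and Proposition~\ref{p:roots}(i) give, for real $x$,
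\begin{equation}\label{e:order}
   \operatorname{ord}_{s=x} \gamma(s,\pi,r_a) = \dim V_a(-x) - \dim V_a(1-x).
\end{equation}

Call $\mu \in \fa_L^*$ \emph{neutral} in $\fh$ if $\fh$ contains an $\mathfrak{sl}_2$-triple $(e,2\mu,f)$, the zero triple being allowed. On any finite-dimensional module, $e$ then raises the eigenvalues of $\mu$ by $1$. It is injective on the eigenspaces with negative eigenvalue, and maps onto those with positive eigenvalue.

\begin{lemma}\label{l:count}
Let $\lambda = \mu + \nu$, where $\nu \in \fa_M^*$ is $P$-dominant and $(e,2\mu,f)$ is a triple in $\fh_M$. Assume that the $\theta$-generic subquotient $\tau$ of $\Ind_L^M \sigma_\mu$ is tempered. Then $J(\tau_\nu)$ is $\theta$-generic if and only if $[e,\fh(0)] = \fh(1)$.
\end{lemma}
\begin{proof}
By (W) and (L), $J(\tau_\nu)$ is $\theta$-generic if and only if $\Lambda \circ {\rm A}(\tau_\nu,w_P) \neq 0$. This means that $C(\tau_{\nu + s\xi},w_P)$ has order $0$ at $s = 0$. By Corollary~\ref{c:formal}(v) and \eqref{e:order}, the order is
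\[ \sum_{a \in \Sigma_M^+} \big( \dim V_a(0) - \dim V_a(1) \big). \]
On $V_a(x)$, the element $\mu$ acts by $x - \langle \nu,a \rangle$. So $\operatorname{ad} e : V_a(0) \to V_a(1)$ is injective for positive $a$ and surjective for negative $a$. The map $\fh_M(0) \to \fh_M(1)$ is surjective as well. Hence the sum vanishes exactly when $\operatorname{ad} e$ maps $\fh(0)$ onto $\fh(1)$.
\end{proof}

Let $H_0$ be the connected centralizer of $\lambda$ in the adjoint group of $\fh$. The condition $[e,\fh(0)] = \fh(1)$ says that the $H_0$-orbit of $e$ is open in $\fh(1)$. We recall two facts about the graded reductive Lie algebra $\bigoplus_{n \in \mathbb{Z}} \fh(n)$ \cite{Vi}. The group $H_0$ has finitely many orbits on $\fh(1)$, hence exactly one open orbit. Every $e \in \fh(1)$ lies in a triple $(e,h,f)$ with $h \in \fh(0)$ and $f \in \fh(-1)$.

\begin{theorem}\label{t:neutral}
The $\theta$-generic subquotient $\pi$ of $\Ind_L^G \sigma_\lambda$ is tempered if and only if $\lambda$ is neutral in $\fh$.
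\end{theorem}
\begin{proof}
We use induction on $\dim {\bf G}$. Either condition forces $\lambda$ to be orthogonal to $\fa_G^*$, so we assume this. We are free to replace $({\bf L},\sigma,\lambda)$ by $(w{\bf L},w\sigma,w\lambda)$ whenever $w\Delta_L \subset \Delta$. This does not change $\pi$, and it transports $\Phi$ by Corollary~\ref{c:formal}(ii).

Suppose that $\lambda$ is not neutral. Take $e$ in the open orbit and a triple $(e,h,f)$ as above. After conjugation by $H_0$, the element $h$ lies in the Cartan subalgebra, hence in the real span of the coroots. Put $\mu = h/2$ and $\nu = \lambda - \mu$. Then $\nu$ is non-zero, is orthogonal to $\fa_G^*$, and commutes with the triple. Conjugating by some $w$, we may assume that $\nu \in \fa_M^*$ is $P$-dominant for a proper parabolic subgroup ${\bf P} = {\bf MN}$ with ${\bf M} \supset {\bf L}$. The centralizer of $\nu$ in $\fh$ is $\fh_M$, so the triple lies in $\fh_M$. By induction, the representation $\tau$ of Lemma~\ref{l:count} is tempered, and by that lemma $J(\tau_\nu)$ is $\theta$-generic. It is a subquotient of $\Ind_L^G \sigma_\lambda$, so it is $\pi$. Thus $\pi$ is not tempered.

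Conversely, suppose that $\pi$ is not tempered. Its central character is unitary, so $\pi = J(\tau_\nu)$ with ${\bf P} \neq {\bf G}$, and then $\nu \neq 0$. By (W), $\tau$ is $\theta$-generic. Conjugating by some $w$, we may assume that ${\bf L} \subset {\bf M}$ and that $\tau$ is a subquotient of $\Ind_L^M \sigma_\mu$, where $\mu = \lambda - \nu$. By induction there is a triple $(e,2\mu,f)$ in $\fh_M$, and by Lemma~\ref{l:count} the orbit of $e$ is open. Assume that $(e',2\lambda,f')$ is a triple in $\fh$. The orbit of $e'$ is open too, so after conjugation by $H_0$ we have $e' = e$. Then $2\nu = [e,f'-f]$, and
\[ 2(\nu,\nu) = (\nu,[e,f'-f]) = ([\nu,e],f'-f) = 0 . \]
This is a contradiction, so $\lambda$ is not neutral.
\end{proof}

\begin{corollary}\label{c:tempered}
If $\pi$ is a tempered generic representation of $M$ and $a \in \Sigma_M$, then $\gamma(s,\pi,r_a)$ has no zero with $\Re(s) > 0$.
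\end{corollary}
\begin{proof}
After conjugation by $T_{\rm ad}$, we may assume that $\pi$ is the $\theta$-generic subquotient of some $\Ind_L^M \sigma_\lambda$. After a unitary unramified twist, it suffices to consider a real point $x > 0$. By Theorem~\ref{t:neutral} for $\bf M$, there is a triple $(e,2\lambda,f)$ in $\fh_M$. Then $e$ embeds $V_a(-x)$ in $V_a(1-x)$, so the order in \eqref{e:order} is at most $0$.
\end{proof}

\section{Local factors over function fields}\label{s:main}

\subsection{Main theorem}
Let $({\bf G},{\bf M})$ range over the quasi-split groups with a maximal Levi subgroup, and let $r = r_a$ be a Langlands-Shahidi representation. As in \cite{Lo}, $\mathfrak{ls}(p)$ is the class of triples $(F,\pi,\psi)$, with $\pi$ an irreducible generic representation of $M$.

Levi subgroups $\bf L$ that are not maximal occur in (iv), (vi) and (x) below. For $b \in \Sigma_L$, the coroots restricting into $\mathbb{R}b$ define a group in which $\bf L$ is maximal. A Tits representative moves this pair into standard position and makes $r_b$ a Langlands-Shahidi representation. The factors of $r_b$ are understood to be those of this pair, which is one of the pairs $({\bf G}_j,{\bf M}_j)$ of \cite{Lo}. The factor of a sum of such representations is the product of their factors.

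Let $z_r$ be the sum of the weights of $r$; it is a rational cocharacter of the center of $\bf M$. Let $\kappa_r : F^\times \to \{\pm 1\}$ be the character that corresponds to $\det(r|_\Gamma)$.

\begin{theorem}\label{t:main}
There is a unique family of rational functions $\gamma(s,\pi,r,\psi)$, $L(s,\pi,r)$ and $\varepsilon(s,\pi,r,\psi)$ of $q^{-s}$, defined on $\mathfrak{ls}(p)$, with the following properties.
\begin{enumerate}
\item[(i)] \emph{(Naturality).} The $\gamma$-factors are invariant under isomorphisms of local fields.
\item[(ii)] \emph{(Isomorphism).} They depend only on the isomorphism class of $\pi$.
\item[(iii)] \emph{(Artin factors).} If $\pi$ has a non-zero vector fixed by a pro-$p$ Iwahori subgroup, and is a subquotient of $\Ind_T^M \chi$, then
\[ \gamma(s,\pi,r,\psi) = \gamma(s,r \circ \phi_\chi,\psi). \]
\item[(iv)] \emph{(Multiplicativity).} If $\pi \hookrightarrow \Ind_L^M \pi_0$ with $\pi_0$ generic, then
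\[ \gamma(s,\pi,r_a,\psi) = \prod_{b_M = a} \gamma(s,\pi_0,r_b,\psi). \]
\item[(v)] \emph{(Dependence on $\psi$).} For $t \in F^\times$,
\[ \gamma(s,\pi,r,\psi^t) = \kappa_r(t) \, \omega_\pi(z_r(t)) \, |t|^{(s-\frac{1}{2})\dim r} \, \gamma(s,\pi,r,\psi). \]
\item[(vi)] \emph{(Functional equation).} Let $({\bf G},{\bf M})$ be defined over $k$, let $\Pi$ be a globally generic cuspidal representation of ${\bf M}(\Ak)$, and let $\psi$ be a non-trivial character of $k \backslash \Ak$. If $\bf G$, $\Pi$ and $\psi$ are unramified outside a finite set $S$, then
\[ L^S(s,\Pi,r) = \prod_{v \in S} \gamma(s,\Pi_v,r_v,\psi_v) \, L^S(1-s,\widetilde{\Pi},r). \]
\item[(vii)] \emph{(Tempered $L$-functions).} If $\pi$ is tempered, then $L(s,\pi,r)^{-1}$ is the numerator of $\gamma(s,\pi,r,\psi)$, taken as a polynomial in $q^{-s}$ with constant term $1$. The function $L(s,\pi,r)$ is holomorphic and non-zero for $\Re(s) > 0$.
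\item[(viii)] \emph{(Tempered $\varepsilon$-factors).} If $\pi$ is tempered, then
\[ \varepsilon(s,\pi,r,\psi) = \gamma(s,\pi,r,\psi) \, L(s,\pi,r)/L(1-s,\tilde{\pi},r), \]
and this is a monomial in $q^{-s}$.
\item[(ix)] \emph{(Unramified twists).} For $\lambda \in \fa_{M,\mathbb{C}}^*$, the three factors of $\pi_\lambda$ at $s$ are those of $\pi$ at $s + \langle \lambda,a \rangle$.
\item[(x)] \emph{(Langlands' classification).} If $\pi$ is the Langlands quotient of $\Ind_L^M \tau_\nu$, with $\tau$ tempered and generic, then
\[ L(s,\pi,r_a) = \prod_{b_M = a} L(s,\tau_\nu,r_b), \qquad \varepsilon(s,\pi,r_a,\psi) = \prod_{b_M = a} \varepsilon(s,\tau_\nu,r_b,\psi). \]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{t:main}}
We take the $\gamma$-factors of Theorem~\ref{t:systems}. By Corollary~\ref{c:formal}(ii) and the remarks after Proposition~\ref{p:unique}, they obey the above conventions for $r_b$ and for a localization $r_v$. Properties (i) and (ii) are condition (a). Property (iii) follows from (b) and (c), in fact for every $\chi$, and (iv) is Corollary~\ref{c:formal}(i). By (d), it suffices to check (v) on principal series. There it is the usual formula for Artin factors, because $\det(r \circ \phi_\chi)$ corresponds to $\kappa_r \cdot (\chi \circ z_r)$. For large $S$, property (vi) is condition (e). An unramified place can be removed from $S$, since its $\gamma$-factor is $L(1-s,\widetilde{\Pi}_v,r_v)/L(s,\Pi_v,r_v)$ by (iii) and \eqref{e:dual}.

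For tempered $\pi$ we define $L$ and $\varepsilon$ by the formulas in (vii) and (viii). By (v), $L$ does not depend on $\psi$, and its holomorphy is Corollary~\ref{c:tempered}. The zeros of $\gamma(s,\pi,r,\psi)$ are the poles of $L(s,\pi,r)$. By Corollary~\ref{c:formal}(iv), its poles are those of $L(1-s,\tilde{\pi},r)$, with multiplicities. So $\varepsilon$ has neither zeros nor poles, and it is a monomial. Corollary~\ref{c:formal}(iii) gives (ix) for all $\gamma$-factors, and hence for tempered $L$ and $\varepsilon$ when $\lambda$ is imaginary.

A general $\pi$ has unique Langlands data $({\bf L},\tau,\nu)$ with ${\bf L} \subset {\bf M}$, and $\tau$ is generic by (W). We set
\[ L(s,\pi,r_a) = \prod_{b_M = a} L(s + \langle \nu,b \rangle,\tau,r_b), \]
and define $\varepsilon$ in the same way. The data of $\pi_\lambda$ are $({\bf L},\tau_{i\Im\lambda},\nu + \Re\lambda)$, which gives (ix). Property (x) then restates the definition. This proves existence.

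For uniqueness, consider a second family. By (iv) it suffices to compare the $\gamma$-factors of a supercuspidal $\pi$. Globalize the pair and the representation as in Section~\ref{s:glob}, using (i) and (ii). The two families agree at every $v \neq v_0$ by (iii). So they agree at $v_0$ by (vi), and for every $\psi$ by (v). Finally, (vii) and (viii) determine $L$ and $\varepsilon$ for tempered representations, (ix) for their twists, and (x) in general. \qed

\subsection{Remarks on the axioms}

\begin{remark}\label{r:wording}
In (v) we name the central element that \cite{Lo} specifies only in the proof. In (ix) we allow every unramified character, which is how that property is used there to treat quasi-tempered representations. The sign $\kappa_r$ is forced by (iii). It equals the quotient of $\lambda$-factors given in \cite{Lo}, except for a slip at roots of type ${\rm SU}_3$. For the group ${\rm SU}_3$ attached to $E/F$, that quotient is $1$, whereas $\kappa_{r_1}$ and $\kappa_{r_2}$ both equal the quadratic character of $E/F$.
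\end{remark}

\begin{remark}\label{r:iwahori}
In \cite{Lo}, property (iii) is listed for representations with an Iwahori fixed vector, in terms of their Weil-Deligne parameters. Such a parameter has semisimplification $\phi_\chi$, hence the same $\gamma$-factors, so our (iii) contains that statement. In addition, the rank one factors are declared to be Artin factors in \S\,1.3 of \cite{Lo}, and the proof of uniqueness there applies this to tamely ramified characters. Given (iv), this amounts to our (iii).

For odd $p$ the addition is necessary. Multiplying $\gamma$ and $\varepsilon$ by $\omega_\pi(z_r(-1))$ preserves the nine other properties. It also preserves the Iwahori case of (iii), since $z_r(-1)$ lies in every Iwahori subgroup. Yet it changes the factors for ${\rm SL}_2$.

For $p = 2$ the Iwahori case suffices. By (iv), we need only determine the factors for ${\bf M} = {\bf T}$. In Section~\ref{s:glob} we can arrange that $K$ has field of constants $\mathbb{F}_2$. To do so, take $k_0 = \mathbb{F}_2(t)$, and $K = k_0$ if $E = F$. If $n = [E:F] \geq 2$, let $K$ be the splitting field of a polynomial close at $v_0$ to one that defines $E$. We require it to have, at three other places, an Eisenstein factor of degree $n$, $n-1$ and $2$ respectively, the remaining factors being linear. The inertia groups then generate the symmetric group, so there is no extension of constants. In the proof of Lemma~\ref{l:glob}, let every $\mathcal{K}_v$ be the Iwahori subgroup of ${\bf T}(k_v)$. Each character of $\bf T$ sends $\delta \in X$ to an element of $K$ that is a unit away from the single place above $v_0$, hence to $1$. So $X = \{1\}$, and the place $v_1$ is not needed. The proof of uniqueness then uses only the Iwahori case of (iii).
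\end{remark}

\end{document}
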